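# Bounded Supports – When Quantifiers Over Atoms Can Be Eliminated

Claude

*Autonomous unpublished manuscript*

**Abstract.** A first-order formula about a finite data word or database can quantify over all atoms, or only over the atoms that occur in the input. If both options are equally expressive, the structure of atoms is said to have *restricted quantifier collapse*. We determine the ω-categorical structures with this property: they are precisely those without the independence property (NIP). The same equivalence holds for every structure in which the consistency of a definable family of constraints is decided by subfamilies of bounded size. The proof rests on a bound for supports: over ω-categorical NIP atoms, every finite consistent set of instances of a formula extends to a consistent set supported by boundedly many of its atoms. As a consequence, orbit-finite disjunctions can be eliminated from first-order logic on data words if and only if the atoms are NIP.

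## 1 Introduction

Logics for data words and databases describe a finite object whose entries come from an infinite structure of *atoms*, such as names with equality or rational numbers with their order. A formula may ask for an atom that does not occur in the input, for instance a fresh name or a number that separates two groups of entries. In the 1990s, Hull and Su [11] showed that such quantifiers are unnecessary for names with equality. Benedikt and Libkin [3] proved the same for all o-minimal structures, including the real field. The property is now called *restricted quantifier collapse*. Determining which structures have it is a central problem of embedded finite model theory; see [2] for a recent account.

The same question arises for nominal sets over general data symmetries [6], where the atoms are usually assumed to be ω-categorical. There, it is natural to replace finite disjunctions by orbit-finite ones. Bojańczyk and Place [7] introduced such a logic and proved an elimination theorem for its infinite disjunctions over the equality symmetry. An orbit-finite disjunction amounts to a quantifier over atoms, so one may again ask which atoms allow the elimination.

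The known answers come from model theory. Collapse implies that all definable families have finite VC dimension, that is, the atoms are *NIP* [4]. In the other direction, NIP yields a collapse theorem for queries that are invariant under order isomorphisms [1]. For arbitrary queries, collapse is known at two opposite ends of NIP: for stable structures without the finite cover property [10], and for distal structures, where it follows from [9]. NIP alone is not sufficient, but the standard counterexample is not ω-categorical. To our knowledge, it has been open whether NIP suffices for ω-categorical atoms.

We prove that it does:

> An ω-categorical structure has restricted quantifier collapse if and only if it is NIP.

More generally, this equivalence holds for all structures with the property *dnfcp* of [9]. We replace a quantified atom by the set of constraints that it satisfies on the input. This set has a support as large as the input, but we show that it extends to a consistent set whose support has bounded size. A formula can then guess this support among the atoms of the input. To construct the extension, we prove a form of Simon's decomposition theorem for types [15] and combine it with the $(p,q)$-theorem, following a method of Chernikov and Simon [9].

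**Structure of the paper.** We first fix notation for atoms and logics (Section 2) and introduce *envelopes*, which describe consistent sets of bounded support (Section 3). We then prove that envelopes exist (Section 4). From this we obtain the characterization of collapse (Section 5) and the elimination of orbit-finite disjunctions (Section 6). All proofs are given in the appendix.

## 2 Preliminaries on Atoms and Data Logics

We assume familiarity with types, compactness, ultraproducts and indiscernible sequences [16].

**Notation 2.1.** We fix an infinite structure $\mathbb A$ for a language $L$ and call its elements *atoms*. An $L$-formula has no parameters, unless we say that it is *over* some set. The letters $x,y,z,w$ denote finite tuples of variables, and $A^y$ is the set of tuples in $A$ of the same length as $y$. For a formula $\chi(y;z)$ and $d\in\mathbb A^z$, we put $\chi(\mathbb A;d)=\{b\in\mathbb A^y\mid \chi(b;d)\}$.

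**Definition 2.2.** A set $S\subseteq\mathbb A$ *supports* $X\subseteq\mathbb A^n$ if every automorphism that fixes $S$ pointwise maps $X$ onto itself. A countable structure $\mathbb A$ is *oligomorphic*, or *ω-categorical*, if its automorphism group has finitely many orbits on every $\mathbb A^n$.

By the Ryll-Nardzewski theorem, a relation on oligomorphic atoms is supported by a finite set $S$ iff it is definable over $S$. Moreover, there are only finitely many inequivalent formulas in any given finite tuple of variables.

**Definition 2.3.** A family of sets *shatters* a set $X$ if every subset of $X$ is the intersection of $X$ with a member of the family. Its *VC dimension* is the supremum of the sizes of the finite sets it shatters. The structure $\mathbb A$ is *NIP* if for every formula $\chi(y;z)$, the family of all sets $\chi(\mathbb A;d)$ has finite VC dimension.

**Example 2.4.** The following structures are oligomorphic.

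1. The equality atoms $(\mathbb N,=)$, and the vector space of countably infinite dimension over a finite field. Both are stable, hence NIP.
2. The ordered atoms $(\mathbb Q,<)$. They are distal, hence NIP.
3. The Fraïssé limit of finite meet-trees. It is NIP, but neither stable nor distal. It remains NIP when its nodes are generically coloured by the elements of an infinite set [15].
4. The random graph. It is not NIP.

Oligomorphic NIP structures need not have a finite description: there are already continuum many stable ones with two binary relations [5].

**Definition 2.5.** Fix a finite relational signature $\sigma$ and $r\ge1$. A *data structure* is a finite non-empty $\sigma$-structure $W$ of *positions*, together with labellings $\ell_1,\dots,\ell_r\colon W\to\mathbb A$. It is a *data word* if $\sigma$ consists of a linear order and unary predicates.

**Definition 2.6.** The logic $\mathrm{FO}[\mathbb A]$ has variables for positions and for atoms. A *term* is an atom variable or an expression $\ell_i(u)$ for a position variable $u$. The *basic formulas* are

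- the $\sigma$-relations and equality, applied to position variables, and
- the *data predicates*, i.e. arbitrary $L$-formulas applied to terms.

Formulas are built from these by Boolean connectives and quantifiers of both sorts. A formula is *restricted* if all its atom quantifiers lie inside data predicates.

A formula is $\Sigma_n$ if it consists of at most $n$ alternating blocks of quantifiers, starting with a possibly empty existential block, followed by a Boolean combination of basic formulas. A block may mix both sorts.

**Definition 2.7.** A *database* interprets the symbols of $\sigma$ as finite relations on $\mathbb A$. Its *active domain* is the set of atoms occurring in them. The structure $\mathbb A$ has *restricted quantifier collapse* if, for every $\sigma$, every $(L\cup\sigma)$-formula is equivalent over all databases to one built from $L$-formulas and atomic $\sigma$-formulas by Boolean connectives and quantifiers over the active domain.

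## 3 Envelopes

We read a formula $\varphi(x;y)$ as a family of constraints on $x$, one for each value of the non-empty tuple $y$.

**Definition 3.1.** A set $P\subseteq\mathbb A^y$ is *$\varphi$-consistent* if for every finite $P_0\subseteq P$ there is some $a\in\mathbb A^x$ with $\varphi(a;b)$ for all $b\in P_0$.

An infinite consistent set need not have a common solution in $\mathbb A$. This is harmless, because an input only involves finitely many constraints.

**Definition 3.2.** A formula $\chi(y;z)$ is *safe* for $\varphi$ if $\chi(\mathbb A;d)$ is $\varphi$-consistent for every $d\in\mathbb A^z$. An *envelope* for $\varphi$ is a finite set $F$ of safe formulas such that for every finite non-empty $\varphi$-consistent set $P$, we have
$$P\subseteq\chi(\mathbb A;d)\qquad\text{for some $\chi\in F$ and some tuple $d$ of atoms occurring in $P$.}$$

**Example 3.3.**

1. For the constraint $x\ne y$, the formula $y=y$ is an envelope, since finitely many constraints always leave a fresh atom.
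2. For $y_1<x<y_2$ in $(\mathbb Q,<)$, the formula $y_1\le z_1<z_2\le y_2$ is an envelope. The parameters are the largest lower bound and the smallest upper bound in $P$.
3. In the random graph, $E(x,y_1)\wedge\neg E(x,y_2)$ has no envelope.
4. Let $E$ be an equivalence relation with one class of every finite size. This structure is NIP, but $E(x,y)\wedge x\neq y$ has no envelope.

The first two items succeed for different reasons. In the second, a few constraints imply all the others. In the first, no constraint is redundant, but each one excludes very little. In general, both effects occur together.

For oligomorphic atoms, the existence of envelopes is a statement about supports:

**Lemma 3.4.** *Let $\mathbb A$ be oligomorphic. Then $\varphi$ has an envelope iff there is some $k$ such that every finite non-empty $\varphi$-consistent set $P$ is contained in a $\varphi$-consistent set supported by at most $k$ atoms of $P$.*

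The following condition rules out Example 3.3(4).

**Definition 3.5** ([9]). The structure $\mathbb A$ has *dnfcp* if for all $\varphi(x;y)$ and $\chi(y;z)$ there is some $k$ with the following property. For every $d$, if all subsets of $\chi(\mathbb A;d)$ of size at most $k$ are $\varphi$-consistent, then so is $\chi(\mathbb A;d)$.

**Lemma 3.6.** *Every oligomorphic structure has dnfcp.*

**Remark 3.7** (Relation to definability of types). Chernikov and Simon [9] prove that in an NIP structure, the set of constraints satisfied by a tuple on a finite set $A$ is uniformly definable with parameters from $A$. To eliminate a quantifier, one must also recognize the parameters that describe a *satisfiable* set of constraints. Safety provides this, and Example 3.3(4) shows that NIP alone does not.

For distal structures, they obtain more: there is a fixed formula $\theta(x;z)$ such that the constraints in $P$ follow from a satisfiable instance with parameters in $P$. The formula $\exists x\,\theta(x;z)\wedge\forall x\,(\theta(x;z)\to\varphi(x;y))$ is then safe and yields an envelope.

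## 4 Existence of Envelopes

We first consider a single type over a possibly infinite set, and afterwards derive a uniform statement about finite sets.

### 4.1 Generic Sequences and Blocks

**Assumption 4.1.** In this subsection, $\mathbb A$ is NIP and $\mathbb U$ is a monster model of its theory. All parameter sets and sequences are small, and $c\equiv_C c'$ means that $c$ and $c'$ have the same type over $C$. We fix $A\subseteq\mathbb U$, a formula $\varphi(x;y)$ and $a\in\mathbb U^x$ such that
$$P:=\{b\in A^y\mid\varphi(a;b)\}\neq\emptyset .$$

**Construction 4.2.** Every ultrafilter $\mathcal U$ on $P$ gives a type $q_{\mathcal U}(y)$ over $\mathbb U$, consisting of the formulas that hold for $\mathcal U$-almost all $b\in P$. Take a copy $y_{\mathcal U}$ of $y$ for each $\mathcal U$, and let $Y$ be the tuple of all these variables. The union of the types $q_{\mathcal U}(y_{\mathcal U})$ is finitely satisfiable in $A$. We extend it to a complete type $Q(Y)$ over $\mathbb U$ that is finitely satisfiable in $A$, and hence invariant under automorphisms fixing $A$. Put
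$$\kappa:=|L|+|A|+|Y|+\aleph_0 .$$

**Definition 4.3.** A linearly ordered sequence $(b_i)$ of $Y$-tuples is *generic over* a tuple $c$ if every $b_i$ realizes the restriction of $Q$ to $A\,c\,b_{<i}$. It is *generic* if it is generic over the empty tuple.

These are the Morley sequences of $Q$. We write $+$ for concatenation and use the following standard facts [14, Chapter 2].

- **(G1)** Sequences generic over $c$ exist in every order type, and any two of the same order type have the same type over $Ac$.
- **(G2)** A sequence is generic over $c$ iff all its finite subsequences are. Such a sequence is indiscernible over $Ac$.
- **(G3)** $I+J$ is generic over $c$ iff $I$ is generic over $c$ and $J$ is generic over $cI$.
- **(G4)** If $I$ is generic over $c$, then its type over $Ac$ is finitely satisfiable in $A$.

We are interested in generic sequences of which only a part is generic over $c$.

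**Definition 4.4.** A *block* is a non-empty generic sequence $B$ with a distinguished subsequence $B^\circ$, its *core*, such that every entry of $B$ is strictly preceded by an entry of $B^\circ$. It is a *$c$-block* if $B^\circ$ is generic over $c$. When concatenating blocks, we also concatenate their cores. When writing $B\equiv_C B'$, we require the cores to occupy the same indices.

The entries outside the core may depend on $c$, but NIP limits how often this happens:

**Lemma 4.5.** *Let $|c|\le\kappa$. If a $c$-block is a concatenation of blocks, then all but at most $\kappa$ of them are generic over $c$.*

Since the core reaches arbitrarily far to the left, a block can be placed after any sequence that is generic over $c$:

**Lemma 4.6.** *Let $B$ be a $c$-block, and let $K+K'$ be generic over $c$, where $K'$ has the order type of $B^\circ$. Then there is a block $B'\equiv_{Ac}B$ with core $K'$ such that $K+B'$ is generic.*

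By Lemma 4.5, some block exhausts all possible dependence on $a$:

**Lemma 4.7.** *There is an $a$-block $B$ with the following property. If $B'$ is a block such that $B'+B$ or $B+B'$ is an $a$-block, then $B'$ is generic over $a$.*

We fix such a block $B$ and use it to choose independent copies of $a$.

**Definition 4.8.** A sequence $(a_j)$ is *free* if for every $j$ there is a block $B_j$ that is generic over $a_{<j}$ and satisfies $a_jB_j\equiv_A aB$.

For intuition, consider the equality atoms with $a\notin A$, and let $Q$ be just the type of a fresh atom. An $a$-block may contain $a$ once, outside its core, and the block $B$ does so. In a free sequence, $B_j$ thus contains $a_j$ and avoids all earlier entries. So the $a_j$ are pairwise distinct, and every constraint $x\neq b$ fails for at most one of them. The next two lemmas generalize this observation.

**Lemma 4.9.** *If $\bar a=(a_0,\dots,a_{n-1})$ is free and $n\ge1$, then there is an $\bar a$-block $B_0+\dots+B_{n-1}$ with $a_jB_j\equiv_A aB$ for all $j<n$.*

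**Lemma 4.10.** *There is an $A$-indiscernible sequence $(a_j)_{j<\kappa^+}$ with $a_j\equiv_A a$ that has the following property. Suppose that $I+b$ is generic, where $I$ is indexed by the negative integers and $b$ is a single entry. If $I$ is generic over every $a_j$, then $I+b$ is generic over some $a_j$.*

Compactness turns this into a statement about formulas:

**Proposition 4.11.** *There are formulas $\theta(x;z)$ and $\chi(y;z)$ over $A$ such that, for $D:=\{d\in A^z\mid\theta(a;d)\}$:*

1. *every finite subset of $P$ is contained in $\chi(\mathbb U;d)$ for some $d\in D$;*
2. *the union $\bigcup_{d\in D}\chi(\mathbb U;d)$ is $\varphi$-consistent in $\mathbb U$.*

**Remark 4.12** (Relation to type decomposition). Proposition 4.11 is a form of Simon's theorem that a type in an NIP theory decomposes into a generically stable part and an order-like part [15]. We give a direct proof of the form that we need. The block in Lemma 4.7 is adapted from his strongly dominating sequences [13, 15], and the covering by finitely satisfiable types comes from the construction of honest definitions [8].

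### 4.2 From One Type to All Finite Sets

The remaining ingredient is a special case of Matoušek's $(p,q)$-theorem.

**Theorem 4.13** ([12], see also [14, Chapter 6]). *For every $v$ there are $q$ and $N$ with the following property. Let $\mathcal S$ be a family of subsets of a finite set, of VC dimension at most $v$. If any $q$ members of $\mathcal S$, not necessarily distinct, have a common point, then some set of at most $N$ points meets every member of $\mathcal S$.*

As in [9], this theorem and item 1 of Proposition 4.11 let us cover a finite set of constraints by boundedly many instances of $\chi$. Item 2 ensures that their union is still consistent, and dnfcp makes this consistency first-order expressible.

**Theorem 4.14.** *If $\mathbb A$ is NIP and has dnfcp, then every formula has an envelope.*

## 5 Restricted Quantifier Collapse

Envelopes allow us to guess how a tuple relates to the input without guessing the tuple itself.

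**Construction 5.1.** Assume that all formulas have envelopes, and consider $\exists x\,\psi$ with $\psi$ restricted. Write the data predicates of $\psi$ as $\varphi_1(x;t_1),\dots,\varphi_m(x;t_m)$, where the $t_i$ are tuples of terms not containing variables of $x$. We may assume that each $t_i$ is non-empty, by prefixing a quantifier $\exists u_0$ over a new position variable and adding $\ell_1(u_0)$ as a dummy argument.

Let $\Delta$ consist of the $\varphi_i$ and their negations, with pairwise disjoint tuples $y_\delta$ of parameter variables. For each non-empty $\Gamma\subseteq\Delta$, take an envelope $F_\Gamma$ for
$$\Phi_\Gamma\big(x;(y_\delta)_{\delta\in\Gamma}\big):=\bigwedge_{\delta\in\Gamma}\delta(x;y_\delta).$$
For $\chi\in F_\Gamma$ and $\delta\in\Gamma$, obtain $\chi_\delta(y_\delta;z)$ from $\chi$ by existentially quantifying all $y_{\delta'}$ with $\delta'\ne\delta$. For $\delta\notin\Gamma$, let $\chi_\delta$ be false.

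Let $C$ denote the set of all labels of the input and all values of the free atom variables of $\exists x\,\psi$. Quantification over $C$ can be expressed by restricted formulas. We put
$$\mathrm{total}_\chi(z):=\bigwedge_{i=1}^m\forall y\in C^{y}\ \big(\chi_{\varphi_i}(y;z)\vee\chi_{\neg\varphi_i}(y;z)\big),$$
where in the $i$th conjunct, $y$ has the length of $t_i$. Let $\psi^\chi$ be the result of replacing every $\varphi_i(x;t_i)$ in $\psi$ by $\chi_{\varphi_i}(t_i;z)$. The translation of $\exists x\,\psi$ is
$$\bigvee_{\Gamma}\ \bigvee_{\chi\in F_\Gamma}\ \exists z\in C^z\ \big(\mathrm{total}_\chi(z)\wedge\psi^\chi\big).\tag{1}$$

**Proposition 5.2.** *If all formulas have envelopes, then every formula of $\mathrm{FO}[\mathbb A]$ is equivalent to a restricted one over all data structures. For $n\ge1$, a $\Sigma_n$ formula is equivalent to a restricted $\Sigma_n$ formula.*

The necessity of NIP is known for databases [4]. We use it in the following form, which also covers data words.

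**Proposition 5.3.** *If $\mathbb A$ is not NIP, then some sentence of $\mathrm{FO}[\mathbb A]$ is not equivalent to any restricted sentence, even one with atoms as parameters. This already holds on data words with $r=1$, pairwise distinct labels, and length at least two.*

Together, these results give the characterization:

**Theorem 5.4.** *Let $\mathbb A$ be oligomorphic or, more generally, have dnfcp. The following are equivalent:*

1. *$\mathbb A$ is NIP.*
2. *Every formula has an envelope.*
3. *Over data structures, every formula of $\mathrm{FO}[\mathbb A]$ is equivalent to a restricted formula.*
4. *Over data words, every sentence of $\mathrm{FO}[\mathbb A]$ is equivalent to a restricted sentence.*
5. *$\mathbb A$ has restricted quantifier collapse.*

## 6 Orbit-Finite Formulas to Finite Formulas

We now apply the theorem to the logic of Bojańczyk and Place [7], in a version for finite data structures.

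**Assumption 6.1.** In this section, $\mathbb A$ is oligomorphic.

**Definition 6.2.** The *orbit-finite formulas* have only position variables and are generated as follows:

1. The $\sigma$-relations and equalities are formulas. So is $X(t_1,\dots,t_n)$, for every finitely supported $X\subseteq\mathbb A^n$ and terms $t_j$ of the form $\ell_i(u)$.
2. If $\psi$ is a formula, then so are $\neg\psi$ and $\exists u\,\psi$.
3. If $\psi_1,\dots,\psi_n$ are formulas and $S\subseteq\mathbb A$ is finite, then the following is a formula:
$$\bigvee\{\pi\cdot\psi_i\mid 1\le i\le n,\ \pi\text{ an automorphism fixing $S$ pointwise}\}.$$

Here, $\pi\cdot\psi$ is obtained by applying $\pi$ to every relation $X$ in $\psi$. A formula is *finite* if all its disjunctions are finite.

**Lemma 6.3.** *Orbit-finite formulas have the same expressive power as $\mathrm{FO}[\mathbb A]$ with atoms as parameters. Finite formulas have the same expressive power as restricted formulas with atoms as parameters.*

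**Corollary 6.4.** *Every orbit-finite formula is equivalent to a finite one over data structures if and only if $\mathbb A$ is NIP. The same holds over data words.*

**Example 6.5.** Consider the ordered atoms and a unary predicate $M$ of marked positions. The formula
$$\bigvee_{a\in\mathbb Q}\ \forall u\,\big(M(u)\leftrightarrow\ell_1(u)<a\big)$$
says that a threshold separates the marked labels from the others. It is equivalent to the finite formula
$$\big(\forall u\,\neg M(u)\big)\ \vee\ \exists v\,\forall u\,\big(M(u)\leftrightarrow\ell_1(u)\le\ell_1(v)\big).$$
Corollary 6.4 provides such a translation for every orbit-finite formula, also over the trees and coloured trees of Example 2.4. Over the random graph, some formulas have no translation.

## 7 Conclusions and Future Work

For ω-categorical atoms, NIP is equivalent to restricted quantifier collapse, to the elimination of orbit-finite disjunctions, and to the existence of consistent extensions with bounded support. The translation also preserves the number of quantifier alternations.

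We have not characterized collapse for arbitrary structures. The hypothesis dnfcp cannot be dropped from Theorem 4.14, by Example 3.3(4). It is also not necessary: the real field lacks dnfcp but has envelopes, being distal. We do not know whether every structure with restricted quantifier collapse has envelopes.

Finally, our bound on supports comes from an ultraproduct argument and is not explicit. It remains to be seen whether it can be computed for effectively presented atoms.

## A Omitted Proofs and Further Details

### Details for Example 3.3

For item 3, fix $n$ vertices. Every ordered partition $(U,V)$ of them into two non-empty parts gives a consistent set $U\times V$. The union of two different such sets is inconsistent, so they require $2^n-2$ different instances of safe formulas. A finite set of formulas has only polynomially many instances over $n$ atoms.

For item 4, let $P$ be a class with one element $c$ removed. This set is consistent. Suppose that $P\subseteq\chi(\mathbb A;d)$, where $d$ is a tuple in $P$ that omits some $b\in P$. The transposition of $b$ and $c$ is an automorphism fixing $d$. Hence, $\chi(\mathbb A;d)$ contains the whole class and is inconsistent. For a large class, every tuple of bounded length omits some $b$. ∎

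### Proof of Lemma 3.4

The set $\chi(\mathbb A;d)$ is supported by the atoms of $d$, so an envelope gives a bound $k$.

Conversely, let $k\ge1$ be a bound. Up to equivalence, there are finitely many formulas $\chi(y;z)$ with $|z|=k$. For each of them, the set of all $d$ for which $\chi(\mathbb A;d)$ is $\varphi$-consistent is invariant under automorphisms. So it is defined by a formula $\gamma_\chi(z)$. The formulas $\chi\wedge\gamma_\chi$ are safe. They form an envelope, because a set supported by at most $k$ atoms of $P$ is definable from a $k$-tuple of atoms of $P$. ∎

### Proof of Lemma 3.6

If $\chi(\mathbb A;d)$ is not $\varphi$-consistent, it has a finite subset that is not $\varphi$-consistent. The least size of such a subset depends only on the orbit of $d$. Take $k$ to bound these finitely many sizes. ∎

### Proof of Lemma 4.5

Suppose that a summand is not generic over $c$. By (G1) and (G2), there is a formula $\psi(Y_1,\dots,Y_n)$ over $Ac$ that holds for all sequences of length $n$ generic over $c$, but fails for an increasing $n$-tuple from that summand. There are at most $\kappa$ such formulas. So if more than $\kappa$ summands are not generic over $c$, one formula $\psi$ works for infinitely many of them.

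Choose an infinite strictly monotone sequence of these summands. From them, select alternately an increasing tuple on which $\psi$ fails and an increasing tuple from the core. The latter exists because cores are infinite, and it satisfies $\psi$. The selected tuples form an indiscernible sequence, since the whole concatenation is generic. The truth value of $\psi$ alternates infinitely often along it, which contradicts NIP [14, Chapter 2]. ∎

### Proof of Lemma 4.6

We look for a sequence $K''$ of the order type of $K$ such that
$$K''+B^\circ\text{ is generic over }c\qquad\text{and}\qquad K''+B\text{ is generic.}$$
By (G1), these conditions form a partial type over $AcB$. A finite part of it mentions finitely many entries of $K''$ and of $B$. Infinitely many entries of $B^\circ$ precede all the mentioned entries of $B$. By (G2), we satisfy the finite part by using some of these, in increasing order, for $K''$. So $K''$ exists by compactness.

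By (G1), an automorphism fixing $Ac$ sends $K''+B^\circ$ to $K+K'$. Let $B'$ be the image of $B$. ∎

### Proof of Lemma 4.7

Start with a sequence that is generic over $a$, is indexed by the negative integers, and is its own core. As long as the current $a$-block lacks the required property, extend it by a block $B'$ that witnesses the failure. At limit stages take the union, which is an $a$-block by (G2). If this continued for $\kappa^+$ steps, the result would have $\kappa^+$ summands that are not generic over $a$, contradicting Lemma 4.5. ∎

The property in the lemma is invariant under automorphisms fixing $A$. So it also holds for $a'$ and $B'$ whenever $a'B'\equiv_A aB$.

### Proof of Lemma 4.9

We use induction on $n$. For $n=1$, take the block provided by freeness.

Now let $(\bar a,a_n)$ be free, and let $S=B_0+\dots+B_{n-1}$ be an $\bar a$-block as in the statement. By freeness, there is a block $B^*$ that is generic over $\bar a$ and satisfies $a_nB^*\equiv_A aB$.

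**Making $S$ generic over $a_n$.** Choose $K'$ generic over $\bar a\,a_nB^*$, of the order type of $S^\circ$. By (G3), $B^*+K'$ is generic over $\bar a$. Lemma 4.6, with $c=\bar a$, gives a block $S'\equiv_{A\bar a}S$ with core $K'$ such that $B^*+S'$ is generic.

The core $(B^*)^\circ+K'$ of this concatenation is generic over $a_n$, again by (G3). So $B^*+S'$ is an $a_n$-block. By Lemma 4.7, the entire sequence $S'$ is generic over $a_n$.

**Appending a block for $a_n$.** Choose $K''$ generic over $\bar a\,a_nS'$, of the order type of $B^\circ$. By the previous step, $S'+K''$ is generic over $a_n$. Lemma 4.6, applied to the $a_n$-block $B^*$, gives a block $B_n\equiv_{Aa_n}B^*$ with core $K''$ such that $S'+B_n$ is generic.

The core $K'+K''$ is generic over $\bar a\,a_n$ by (G3). Thus, $S'+B_n$ is the required $(\bar a,a_n)$-block. ∎

### Proof of Lemma 4.10

**The sequence.** Free sequences exist in every small ordinal length. Indeed, given $a_{<j}$, choose $B_j$ generic over $a_{<j}$ and of the order type of $B$. Then $B_j\equiv_A B$ by (G1), so there is some $a_j$ with $a_jB_j\equiv_A aB$.

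Freeness passes to subsequences and depends only on the type over $A$. We use a standard consequence of the Erdős–Rado theorem [16, Lemma 7.2.12]: for every sufficiently long sequence, there is an infinite $A$-indiscernible sequence in which every finite increasing tuple has the same type over $A$ as some increasing tuple of the given sequence. Apply this to a long free sequence, and stretch the result by compactness. We obtain an $A$-indiscernible sequence $\bar a=(a_j)_{j<\kappa^+}$ all of whose finite subsequences are free.

**A block for every entry.** Let $I+b$ be as in the statement, with $I$ generic over every $a_j$. We claim that there are blocks $B_j$, for $j<\kappa^+$, such that

- $a_jB_j\equiv_A aB$ for all $j$,
- the concatenation of all $B_j$ is generic, and
- the concatenation of all $B_j^\circ$ is generic over $\bar aIb$.

These conditions form a partial type over $A\bar aIb$. A finite part of it mentions only the blocks with indices in a finite set $J$. Lemma 4.9 provides such blocks satisfying the first two conditions, with their joint core generic over $(a_j)_{j\in J}$. By (G1), an automorphism fixing $A$ and $(a_j)_{j\in J}$ moves this core to a sequence generic over $\bar aIb$. It preserves the first two conditions. The claim follows by compactness.

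**Conclusion.** The concatenation of all $B_j$ is an $Ib$-block, and $|Ib|\le\kappa$. By Lemma 4.5, some $B_j$ is generic over $Ib$. Hence, $I+b+B_j$ is generic.

Regard $I+b$ as a block with core $I$. The sequence $I+B_j^\circ$ is generic over $a_j$ by (G3), so $(I+b)+B_j$ is an $a_j$-block. By Lemma 4.7, $I+b$ is generic over $a_j$. ∎

### Proof of Proposition 4.11

Take $(a_j)_{j<\kappa^+}$ from Lemma 4.10. Fix a sequence $I$ that is generic over $a$ and indexed by the negative integers, and let $Z$ be a matching tuple of variables. Let $s(x,Z)$ be the type of $(a,I)$ over $A$. Let $t(Z,Y)$ be the type over $A$ of a generic sequence with one further entry at the end.

By the invariance of $Q$, the condition $s(a_j,I')$ says exactly that $I'$ is generic over $a_j$. Moreover, $\varphi(a_j;y_{\mathcal U})\in Q$ for all $j$ and $\mathcal U$, because $\varphi(a;y)\in q_{\mathcal U}$.

**One ultrafilter.** Fix $\mathcal U$. By Lemma 4.10, the set
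$$t(Z,Y)\ \cup\ \bigcup_{j<\kappa^+}\big(s(a_j,Z)\cup\{\neg\varphi(a_j;y_{\mathcal U})\}\big)$$
is inconsistent. By compactness, there are $\tau_{\mathcal U}\in t$, $\theta_{\mathcal U}\in s$ and a finite set $J$ of indices such that
$$\tau_{\mathcal U}(Z,Y)\ \wedge\ \bigwedge_{j\in J}\big(\theta_{\mathcal U}(a_j;Z)\wedge\neg\varphi(a_j;y_{\mathcal U})\big)$$
is unsatisfiable. By indiscernibility over $A$, the same holds for every set of $|J|$ indices.

Obtain $\chi_{\mathcal U}(y;Z)$ from $\tau_{\mathcal U}$ by renaming $y_{\mathcal U}$ to $y$ and existentially quantifying the other variables from $Y$ that occur in it. For all $b$ and $d$ in $\mathbb U$, we then have:
$$\text{if }\chi_{\mathcal U}(b;d),\text{ then }\theta_{\mathcal U}(a_j;d)\wedge\neg\varphi(a_j;b)\text{ holds for only finitely many }j.\tag{2}$$

**Covering $P$.** Every realization of $Q$ over $AI$ satisfies $\tau_{\mathcal U}(I,Y)$. So $\chi_{\mathcal U}(y;I)\in q_{\mathcal U}$, that is,
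$$P_{\mathcal U}:=\{b\in P\mid\chi_{\mathcal U}(b;I)\}\in\mathcal U .$$
Finitely many of the sets $P_{\mathcal U}$ cover $P$. Otherwise, their complements would all belong to one ultrafilter $\mathcal V$, contradicting $P_{\mathcal V}\in\mathcal V$. Let $\chi$ be the disjunction of the corresponding formulas $\chi_{\mathcal U}$, and let $\theta$ be the conjunction of the corresponding formulas $\theta_{\mathcal U}$. Let $z$ be the finite part of $Z$ that occurs in them.

**Item 1.** For finite $P_0\subseteq P$, the formula $\theta(a;z)\wedge\bigwedge_{b\in P_0}\chi(b;z)$ belongs to the type of $I$ over $Aa$. By (G4), it is satisfied by some $d\in A^z$.

**Item 2.** Let $d\in D$. Since $d$ lies in $A$ and $a_j\equiv_A a$, we have $\theta(a_j;d)$ for all $j$. By (2), every $b\in\chi(\mathbb U;d)$ satisfies $\varphi(a_j;b)$ for all but finitely many $j$. Hence, any finitely many tuples from the union have some $a_j$ as a common solution. ∎

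### Proof of Theorem 4.14

Suppose that $\varphi$ has no envelope. For every finite set $F$ of safe formulas, choose a finite non-empty $\varphi$-consistent set $P_F$ witnessing that $F$ is not an envelope. Let $A_F$ be the set of atoms occurring in $P_F$, and choose $a_F$ with $\varphi(a_F;b)$ for all $b\in P_F$.

Fix an ultrafilter on the set of all $F$ that contains $\{F\mid\chi\in F\}$ for every safe $\chi$. Let $(\mathbb A^*,A,P^*,a)$ be the ultraproduct of the structures $(\mathbb A,A_F,P_F,a_F)$, and take a monster model $\mathbb U\succ\mathbb A^*$. By Łoś's theorem,
$$\emptyset\ne P^*\subseteq\{b\in A^y\mid\varphi(a;b)\}.$$
Apply Proposition 4.11, and write its formulas as $\theta(x;z,e)$ and $\chi(y;z,e)$ with a parameter tuple $e\in A^w$. Represent $e$ by tuples $e_F\in A_F^w$.

**A bounded cover.** Put
$$D_F:=\{d\in A_F^z\mid\theta(a_F;d,e_F)\},\qquad S_{F,b}:=\{d\in D_F\mid\chi(b;d,e_F)\}\quad(b\in P_F).$$
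By NIP, the VC dimension of $\{S_{F,b}\mid b\in P_F\}$ has a bound $v$ that is independent of $F$. Take $q$ and $N$ from Theorem 4.13.

By Proposition 4.11(1), for all $b_1,\dots,b_q\in P^*$ there is some $d\in A^z$ with $\theta(a;d,e)$ and $\chi(b_i;d,e)$ for all $i$. This is a first-order statement about the ultraproduct. So for almost all $F$, any $q$ of the sets $S_{F,b}$ have a common point. For these $F$, Theorem 4.13 yields $d_{F,1},\dots,d_{F,N}\in D_F$ with
$$P_F\subseteq\chi^*(\mathbb A;d_{F,1},\dots,d_{F,N},e_F),\qquad\text{where }\ \chi^*(y;z_1,\dots,z_N,w):=\bigvee_{i=1}^N\chi(y;z_i,w).$$

**Safety.** Take $k$ from dnfcp for $\varphi$ and $\chi^*$, and define
$$\gamma(\bar z,w):=\forall y_1\dots y_k\,\Big(\bigwedge_{i=1}^k\chi^*(y_i;\bar z,w)\to\exists x\bigwedge_{i=1}^k\varphi(x;y_i)\Big).$$
By the choice of $k$, the formula $\chi^*\wedge\gamma$ is safe.

Let $d_i\in A^z$ be represented by the tuples $d_{F,i}$. Then $\theta(a;d_i,e)$ holds for every $i$. By Proposition 4.11(2), the set $\chi^*(\mathbb U;d_1,\dots,d_N,e)$ is $\varphi$-consistent. So $\gamma(d_1,\dots,d_N,e)$ holds, and hence $\gamma(d_{F,1},\dots,d_{F,N},e_F)$ holds for almost all $F$.

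Thus, for almost all $F$, the set $P_F$ is contained in an instance of $\chi^*\wedge\gamma$ with parameters from $A_F$. But almost all $F$ contain this safe formula, which contradicts the choice of $P_F$. ∎

### Proof of Proposition 5.2

We first show that (1) is equivalent to $\exists x\,\psi$. We may assume $m\geq1$, since otherwise the quantifier is vacuous. Fix a data structure and values of the free variables. The set $C$ is finite and non-empty, and all terms in the $t_i$ take their values in $C$.

Say that $a$ *matches* $(\chi,d)$ if
$$\varphi_i(a;b)\iff\chi_{\varphi_i}(b;d)\qquad\text{for all $i$ and all tuples $b$ in $C$.}$$
In this case, $\psi$ at $x=a$ and $\psi^\chi$ at $z=d$ have the same truth value.

For every $\chi\in F_\Gamma$ and every $d$, the set
$$\{\delta(x;b)\mid\delta\in\Delta,\ b\in\chi_\delta(\mathbb A;d)\}\tag{3}$$
is finitely satisfiable. Indeed, each such $b$ is a component of a tuple in $\chi(\mathbb A;d)$, and this set is $\Phi_\Gamma$-consistent.

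**From (1) to $\exists x\,\psi$.** Suppose that $\mathrm{total}_\chi(d)$ holds. Choose $a$ satisfying the finitely many formulas in (3) whose parameters lie in $C$. If $\chi_{\varphi_i}(b;d)$ holds for a tuple $b$ in $C$, then so does $\varphi_i(a;b)$. Otherwise, totality gives $\chi_{\neg\varphi_i}(b;d)$, and so $\neg\varphi_i(a;b)$. Thus, $a$ matches $(\chi,d)$.

**From $\exists x\,\psi$ to (1).** Given $a$, put
$$P_\delta:=\{b\in C^{y_\delta}\mid\delta(a;b)\},\qquad\Gamma:=\{\delta\in\Delta\mid P_\delta\neq\emptyset\}.$$
The set $\Gamma$ is non-empty, and $\prod_{\delta\in\Gamma}P_\delta$ is finite, non-empty and $\Phi_\Gamma$-consistent. So this product is contained in $\chi(\mathbb A;d)$ for some $\chi\in F_\Gamma$ and some tuple $d$ in $C$. It follows that $P_\delta\subseteq\chi_\delta(\mathbb A;d)$ for all $\delta\in\Delta$, which gives $\mathrm{total}_\chi(d)$. Since (3) is finitely satisfiable, $\chi_{\varphi_i}(b;d)$ and $\chi_{\neg\varphi_i}(b;d)$ never hold together. Thus, $a$ matches $(\chi,d)$.

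**Quantifier alternation.** Every formula has a prenex form, so it suffices to treat $\Sigma_n$ formulas by induction on $n$.

For $n=1$, put the quantifier-free part in disjunctive normal form. In each disjunct, absorb the atom quantifiers into the conjunction of the data predicates.

For $n\ge2$, the induction hypothesis brings the formula into the form $\exists\bar u\,\exists x\,\psi$, where $\psi$ is the negation of a restricted $\Sigma_{n-1}$ formula. Apply Construction 5.1. Since $\mathrm{total}_\chi$ is universal and $\psi^\chi$ has the same quantifier prefix as $\psi$, the result is equivalent to a restricted $\Sigma_n$ formula. ∎

### Proof of Proposition 5.3

The independence property is symmetric in the two tuples of a formula, and by a theorem of Shelah it can be witnessed with a single variable on one side [14, Chapter 2]. So there is a formula $\varphi(x;y)$ with $|y|=1$ such that the sets $\varphi(a;\mathbb A)$ shatter arbitrarily large finite sets of atoms.

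Let $\eta$ state that there is some $x$ such that $\varphi(x;\ell_1(u))$ holds at the first position $u$, fails at the last, and changes its truth value between any two consecutive positions. If the labels of a word are distinct and form a shattered set, then $\eta$ holds iff the word has even length.

Suppose that $\eta$ is equivalent to a restricted sentence $\beta$, possibly with parameters. Subsets of shattered sets are shattered. So by Ramsey's theorem, there are such words of every length on which each data predicate of $\beta$ depends only on the relative order of the positions involved. There are finitely many possible patterns of this dependence. One of them occurs for arbitrarily large lengths and hence, by taking prefixes, for all lengths.

Replace the data predicates of $\beta$ by the corresponding conditions on the order. This yields a first-order sentence that defines even size on finite linear orders with at least two elements, which is impossible. ∎

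### Proof of Theorem 5.4

By Lemma 3.6, we may assume dnfcp. Theorem 4.14 gives (1) ⇒ (2), and Proposition 5.2 gives (2) ⇒ (3). The implication (3) ⇒ (4) is immediate, and Proposition 5.3 gives (4) ⇒ (1).

For (3) ⇒ (5), view a database with non-empty active domain as a data structure with $r=1$. Its positions are the elements of the active domain, and $\ell_1$ is the inclusion. Translate $R(x_1,\dots,x_n)$, for $R\in\sigma$, to
$$\exists u_1\dots u_n\,\Big(R(u_1,\dots,u_n)\wedge\bigwedge_i\ell_1(u_i)=x_i\Big).$$
Apply (3), and read the position quantifiers of the result as quantifiers over the active domain. If the active domain is empty, the original formula is equivalent to an $L$-formula. This case can be detected by a quantifier over the active domain.

For (5) ⇒ (1), view a word with at least two positions and distinct labels as the database consisting of the strict order on its labels. The sentence of Proposition 5.3 is then a first-order query on databases. Collapse would turn it into a restricted sentence, which that proposition excludes unless $\mathbb A$ is NIP. ∎

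### Proof of Lemma 6.3

A finitely supported relation is definable with parameters, and conversely. This gives the second claim and the base case of the first.

We translate orbit-finite formulas by induction. Negation and position quantifiers are immediate. Consider a disjunction generated by $\psi_1,\dots,\psi_n$ and $S$, and let $s$ enumerate $S$. By induction, $\psi_i$ is equivalent to $\alpha_i(c_i)$ for a formula $\alpha_i$ of $\mathrm{FO}[\mathbb A]$ and a tuple $c_i$ of atoms. Satisfaction is preserved when an automorphism is applied to both the formula and the labels. So $\pi\cdot\psi_i$ is equivalent to $\alpha_i(\pi(c_i))$. If $o_i$ is an $L$-formula defining the orbit of $(c_i,s)$, the disjunction is therefore equivalent to
$$\bigvee_{i=1}^n\exists x\,\big(o_i(x,s)\wedge\alpha_i(x)\big).$$

Conversely, translate $\exists x\,\alpha(x,c)$ to the disjunction of the translations of $\alpha(a,c)$, for all $a\in\mathbb A^x$. By induction, the translation commutes with automorphisms. The automorphisms fixing $c$ have finitely many orbits on $\mathbb A^x$, so this disjunction has the form required by Definition 6.2. ∎

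### Proof of Corollary 6.4

Let $\mathbb A$ be NIP. By Lemma 6.3, an orbit-finite formula is equivalent to $\alpha(c)$ for some formula $\alpha(x)$ of $\mathrm{FO}[\mathbb A]$. By Theorem 5.4, we may take $\alpha$ to be restricted. Then $\alpha(c)$ is equivalent to a finite formula.

If $\mathbb A$ is not NIP, then Proposition 5.3 and Lemma 6.3 give an orbit-finite sentence on data words that is not equivalent to any finite one. ∎
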